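\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dimH}{\dim_{\rm H}}

\begin{document}

\title{Uniform recurrence for endomorphisms of the $d$-dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Tx=Ax \bmod 1$ be an ergodic endomorphism of $\T^d$ with irreducible characteristic polynomial. We determine the Hausdorff dimension of
$$\left\{x\in\T^d:\ \text{for every large $N$ there is } 1\le n\le N \text{ with } \|T^nx-x\|<e^{-\alpha N}\right\}.$$
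It is the root $s$ of $P(s)=\alpha(\sqrt d+\sqrt s)^2$, and zero if there is no root, where $P$ is an explicit piecewise linear function determined by the moduli of the eigenvalues of $A$. The map need not be conformal, hyperbolic or invertible. We also find the joint spectrum of the uniform and asymptotic recurrence exponents. For an arbitrary ergodic endomorphism, we show that the supremum of the uniform exponents of non-periodic points is the largest Weil height of an eigenvalue.
\end{abstract}

\section{Introduction}

By Poincar\'e's theorem, almost every orbit of a probability preserving map of a separable metric space comes back arbitrarily close to its starting point. Boshernitzan \cite{Bo} bounded the speed of these returns by means of Hausdorff measure, and Barreira and Saussol \cite{BS} related it to the local dimension of the invariant measure. The points that return exponentially fast are usually exceptional, and one asks for their Hausdorff dimension, as in the shrinking target theory of Hill and Velani \cite{HV1,HV2}. This was done by Tan and Wang \cite{TW} for $\beta$-transformations and by Seuret and Wang \cite{SW} for conformal iterated function systems. In these results a good return is required at infinitely many times.

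Dirichlet's theorem suggests a stronger, uniform requirement: every long enough piece of the orbit should contain a return that is good in relation to the length of the piece. Bugeaud and Liao \cite{BL} developed the dimension theory of uniform approximation of a fixed point for $\beta$-transformations, and Zheng and Wu \cite{ZW} treated recurrence. They showed that for $T_\beta x=\beta x\bmod 1$ and $0\le\hat r\le1$,
\begin{equation}\label{zw}
\dimH\left\{x:\ \forall\, N\gg1\ \exists\, n\in[1,N],\ |T_\beta^nx-x|\le\beta^{-\hat rN}\right\}=\left(\frac{1-\hat r}{1+\hat r}\right)^2 .
\end{equation}

In higher dimensions the points that return at a given time form a union of thin ellipsoids, and the arrangement of these ellipsoids depends on the arithmetic of the map. This is a difficulty already for the asymptotic problems; see \cite{HHLW,HL,HP1,HP2,HPWZ,LLVZ} and the survey \cite{HHL}. A uniform condition brings in infinitely many such families at once. The only result we know on the dimension of uniform recurrence sets for an irreducible matrix of size at least two is due to Lamprinakis, Persson and Rodriguez Sponheimer \cite{LPR}. It concerns area preserving hyperbolic automorphisms of $\T^2$. In this paper we solve the problem for irreducible matrices of every size.

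Throughout, $A$ is a $d\times d$ integer matrix none of whose eigenvalues is zero or a root of unity, and $Tx=Ax\bmod 1$ on $\T^d=\R^d/\Z^d$. These maps are exactly the ergodic surjective endomorphisms of $\T^d$. We write $\|\cdot\|$ for the distance to $\Z^d$.

\begin{definition}\label{exp}
The \emph{asymptotic} and \emph{uniform recurrence exponents} of $x\in\T^d$ are
\begin{align*}
r(x)&=\sup\{\rho\ge0:\ \|T^nx-x\|<e^{-\rho n}\text{ for infinitely many } n\},\\
\hat r(x)&=\sup\{\alpha\ge0:\ \text{for every large $N$ there is $n\in[1,N]$ with } \|T^nx-x\|<e^{-\alpha N}\},
\end{align*}
where the supremum of the empty set is $0$.
\end{definition}

Let $\ell_1\le\dots\le\ell_d$ be the numbers $\log^+|\theta|=\max\{0,\log|\theta|\}$, where $\theta$ runs over the eigenvalues of $A$ with multiplicity. Put
$$\Lambda=\ell_1+\dots+\ell_d,\qquad h=\Lambda/d .$$
The number $\Lambda$ is the entropy of $T$, and it is positive by Kronecker's theorem. For $0\le s\le d$ put
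\begin{equation}\label{P}
w_i(s)=\min\{1,\max\{0,s-i+1\}\},\qquad P(s)=\Lambda-\sum_{i=1}^dw_i(s)\ell_i .
\end{equation}
Thus $\sum_iw_i(s)=s$, and $P$ is the piecewise linear function with $P(j)=\ell_{j+1}+\dots+\ell_d$ at the integers. It is non-increasing and concave, with $P(0)=\Lambda$, and it vanishes only at $s=d$. For an expanding matrix it is the pressure of Falconer's singular value function \cite{F}.

\begin{definition}
The matrix $A$ is \emph{balanced} if the following holds for every irreducible factor $\chi\in\Q[X]$ of its characteristic polynomial and every real $\ell$: the proportion of roots $\theta$ of $\chi$ with $\log^+|\theta|=\ell$ equals the proportion of indices $i$ with $\ell_i=\ell$.
\end{definition}

A matrix with irreducible characteristic polynomial is balanced. So is a matrix whose characteristic polynomial is a power of an irreducible one, or whose eigenvalues all have the same modulus. Our main theorem is the following.

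\begin{theorem}\label{t1}
Let $A$ be balanced and $0\le\alpha\le h$. Then
$$\dimH\{x\in\T^d:\hat r(x)\ge\alpha\}=\dimH\{x\in\T^d:\hat r(x)=\alpha\}=s,$$
where $s$ is the unique solution in $[0,d]$ of
\begin{equation}\label{main}
P(s)=\alpha\bigl(\sqrt d+\sqrt s\,\bigr)^2 .
\end{equation}
Every point with $\hat r(x)>h$ is periodic.
\end{theorem}

The solution is continuous in $\alpha$, so the set in the abstract has the same dimension. It can be written in closed form. With $\Lambda_j=j\ell_j+\sum_{i>j}\ell_i$ we have $P(s)=\min_j(\Lambda_j-\ell_js)$, and hence, for $0<\alpha\le h$,
$$s=\min_{1\le j\le d}\left(\frac{\sqrt{\Lambda_j(\ell_j+\alpha)-d\alpha\ell_j}-\alpha\sqrt d}{\ell_j+\alpha}\right)^2 .$$
The term $j=d$ is $d\bigl(\frac{\ell_d-\alpha}{\ell_d+\alpha}\bigr)^2$. For $d=1$ this is (\ref{zw}) with an integer $\beta$ and $\alpha=\hat r\log\beta$.

We deduce Theorem \ref{t1} from a formula for the joint level sets
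$$R(\alpha,\rho)=\{x\in\T^d:\ \hat r(x)=\alpha,\ r(x)=\rho\},\qquad \alpha,\rho\in[0,+\infty].$$
The empty set is given dimension zero.

\begin{theorem}\label{t2}
Let $A$ be balanced. The set $R(0,0)$ has full Lebesgue measure. If $0<\rho<+\infty$ and $0\le\alpha\le\frac{h\rho}{h+\rho}$, then $\dimH R(\alpha,\rho)$ is the unique solution $s\in[0,d]$ of
$$P(s)=\rho s+\frac{d\alpha\rho}{\rho-\alpha}.$$
All the other sets $R(\alpha,\rho)$ have Hausdorff dimension zero.
\end{theorem}

The same proof settles the problem of Bugeaud and Liao for expanding matrices, with an arbitrary target.

\begin{theorem}\label{t3}
Let $A$ be balanced, with all eigenvalues of modulus greater than $1$, and let $y\in\T^d$. Theorem \ref{t2} and the dimension formula of Theorem \ref{t1} remain true if $\|T^nx-x\|$ is replaced by $\|T^nx-y\|$ in Definition \ref{exp}.
\end{theorem}

The Weil height of an algebraic integer is the mean of $\log^+|\theta|$ over its conjugates $\theta$. If $A$ is balanced, every eigenvalue has height $h$. In this form the threshold in Theorem \ref{t1} extends to all matrices.

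\begin{theorem}\label{t4}
Let $A$ be not necessarily balanced, and let $h^*$ be the largest Weil height of an eigenvalue of $A$.
\begin{enumerate}
\item[\rm(1)] Every point with $\hat r(x)>h^*$ is periodic.
\item[\rm(2)] If $0\le\alpha<h^*$, then $\{x:\hat r(x)=\alpha\}$ has positive Hausdorff dimension.
\item[\rm(3)] Let $Y$ be an invariant subtorus on which $A$ is balanced. Suppose that $\alpha$ exceeds the heights of all eigenvalues of $A$ on $\T^d/Y$. Then $\{x\in\T^d:\hat r(x)\ge\alpha\}$ has the same dimension as $\{x\in Y:\hat r(x)\ge\alpha\}$, which is given by Theorem \ref{t1}.
\end{enumerate}
\end{theorem}

The hypothesis of Theorem \ref{t1} cannot be dropped. For $A={\rm diag}(2,8)$ we have $\Lambda/d=\log4$, but by Theorem \ref{t4} the dimension stays positive for all $\alpha<\log8$. For unbalanced matrices we do not determine the dimension outside the range covered by Theorem \ref{t4}.

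\begin{remark}
Let $d=2$ and $|\det A|=1$, and put $a=\alpha/\ell_2$. Theorem \ref{t1} gives the dimension
$$2\left(\frac{1-a}{1+a}\right)^2\quad\text{for } 0\le a\le3-2\sqrt2,\qquad \frac{(1-\sqrt{2a})^2}{a}\quad\text{for } 3-2\sqrt2\le a\le\frac12 .$$
Both expressions were found in \cite{LPR}. As we recall the statement there, it changes at $a=2-\sqrt3$ to $(1-3a)/(1-a)$ and vanishes for $a\ge1/3$. That expression is the value given by Theorem \ref{t2} at $\rho=\ell_2$, and larger values of $\rho$ give more.

The additional points are easy to see in a two-sided shift. Start from a letter $W_0$ and put $W_{k+1}=W_k^5V_kW_k^4$, where $V_k$ is an arbitrary word of length $10^k$. The two-sided periodic sequences with period word $W_k$ converge. Their limit agrees with its shift by $10^k$ on $[-4\cdot10^k,4\cdot10^k)$. This corresponds to $a=2/5$, and the free words $V_k$ produce positive dimension.
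\end{remark}

\begin{remark}
For $d=1$, the arXiv version of \cite{ZW} states that $R(\alpha,\rho)$ is countable when $\alpha>h\rho/(h+\rho)$. We claim only dimension zero, because countability can fail. Take $A=(2)$, and consider the characteristic Sturmian words whose slopes have partial quotients in $\{1,2\}$, with arbitrarily long alternating blocks. By the description of their initial powers (see \cite{BHZ}), they are the binary expansions of uncountably many points with $\hat r=\log2$ and $r=(1+\sqrt3)\log2$.
\end{remark}

The plan of computing the joint spectrum and then maximizing over $\rho$ comes from \cite{BL,ZW}. Those papers work with digit expansions. We replace digits by one counting estimate, valid in boxes of arbitrary eccentricity, which comes from the classical admissibility of algebraic lattices \cite{C,Sk}. Diophantine properties of the eigendirections were used for asymptotic problems in \cite{HP1,HP2,HPWZ}, and successive minima in \cite{HHLW}. For the upper bound we follow a chain of returns backwards from one very good return. For the lower bound we compare each generation of a Cantor set with the singular value function. This lets us control balls that cut through many generations of thin boxes at the same time.

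Section 2 contains the counting estimate. Theorem \ref{t2} is proved in Section 3 and Theorem \ref{t1} in Section 4; these two sections also prove Theorem \ref{t3}. Section 5 gives the proof of Theorem \ref{t4}.

\section{Toral endomorphisms}

In Sections 2--4 the matrix $A$ is balanced, and we treat two problems together. For recurrence, let $M_n=A^n-I$ and $y=0$. For Theorem \ref{t3}, let $M_n=A^n$ and let $y\in\R^d$ represent the target. We work in $\R^d$ and put
$$\Delta_n(x)=\|M_nx-y\|,\qquad Z_n=\{p\in\R^d:\ M_np-y\in\Z^d\},\qquad Z=\bigcup_{n\ge1}Z_n .$$
In both problems $r$ and $\hat r$ denote the exponents defined by $\Delta_n$. The set $Z$ is countable. If $x\notin Z$, then every $\Delta_n(x)$ is positive, so a solution $n$ of $\Delta_n(x)<e^{-\alpha N}$ with $\alpha>0$ tends to infinity with $N$. Hence
\begin{equation}\label{order}
\hat r(x)\le r(x)\qquad(x\notin Z).
\end{equation}
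The letter $C$ denotes a positive constant that depends only on $A$ and may change from line to line.

Write $\R^d=\bigoplus_\ell V_\ell$, where $V_\ell$ is the sum of the real generalized eigenspaces belonging to the eigenvalues with $\log^+|\theta|=\ell$. Let $x_\ell$ be the component of $x$ in $V_\ell$. We use the norm $|x|=\max_\ell|x_\ell|$, with a Euclidean norm on each $V_\ell$. The choice of norm affects neither exponents nor dimensions.

We need one consequence of Baker's theorem on linear forms in logarithms \cite[Theorem 3.1]{Ba}. If $\theta$ is algebraic, $|\theta|=1$ and $\theta$ is not a root of unity, then $|\theta^n-1|\ge(n+1)^{-C(\theta)}$ for all $n\ge1$. Together with the Jordan normal form, this gives
\begin{equation}\label{growth}
(n+1)^{-C}e^{\ell n}|v|\le|M_nv|\le(n+1)^{C}e^{\ell n}|v|\qquad(v\in V_\ell,\ n\ge1).
\end{equation}
Baker's theorem is not needed when $A$ is hyperbolic.

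Let $a_1,\dots,a_d>0$ satisfy $a_i=a_j$ whenever $\ell_i=\ell_j$. A \emph{box} with these radii is a translate $Q$ of
$$\{x\in\R^d:\ |x_{\ell_i}|\le a_i\text{ for all } i\}.$$
Its \emph{size} is $|Q|=a_1\cdots a_d$, a fixed multiple of its volume. The box with the same centre and radii $\lambda a_i$ is denoted by $\lambda Q$. Closed balls are boxes.

Let $Q(p;n,t)$ be the box with centre $p$ and radii $e^{-\ell_in-t}$. Its size is $e^{-\Lambda n-dt}$. By (\ref{growth}),
\begin{align}
\Delta_n(x)\le e^{-t}\ &\Longrightarrow\ x\in Q\bigl(p;n,t-C\log(n+1)\bigr)\text{ for some } p\in Z_n,\label{in}\\
x\in Q(p;n,t),\ p\in Z_n\ &\Longrightarrow\ \Delta_n(x)\le|M_n(x-p)|\le(n+1)^Ce^{-t}.\label{out}
\end{align}

The next lemma is the only place where we use that $A$ is balanced.

\begin{lemma}\label{norm}
There is $c>0$ such that no box centred at the origin and of size less than $c$ contains a non-zero integer vector.
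\end{lemma}

\begin{proof}
Choose rational $A$-invariant subspaces $0=W_0\subset\dots\subset W_m=\R^d$ such that the characteristic polynomial $\chi_j$ of $A$ on $W_j/W_{j-1}$ is irreducible. Fix $j$, let $\theta$ be a root of $\chi_j$, and let $d_j$ be its degree. There is a $\Q$-linear map $\xi:W_j\cap\Q^d\to\Q(\theta)$ with kernel $W_{j-1}\cap\Q^d$ such that $\xi(Az)=\theta\xi(z)$. After multiplication by an integer, $\xi$ sends integer vectors to algebraic integers.

For each embedding $\sigma$ of $\Q(\theta)$ in $\mathbb C$, the map $\sigma\circ\xi$ extends to a complex valued linear form on $W_j$. This form is an eigenform of $A$ with eigenvalue $\sigma(\theta)$. Since $W_j$ is the sum of its intersections with the spaces $V_\ell$, the value of the form at $z$ depends only on the component $z_\ell$ with $\ell=\log^+|\sigma(\theta)|$.

Now let $z\ne0$ be an integer vector in a box $Q$ centred at the origin. Choose $j$ with $z\in W_j\setminus W_{j-1}$. The norm of $\xi(z)$ is a non-zero integer, so
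$$1\le\prod_\sigma|\sigma(\xi(z))|\le C\prod_\sigma\bigl|z_{\log^+|\sigma(\theta)|}\bigr|\le C|Q|^{d_j/d}.$$
The last inequality holds because each value $\ell$ occurs exactly $(d_j/d)\dim V_\ell$ times in the product. Thus $|Q|$ is bounded below.
\end{proof}

\begin{lemma}\label{count}
For every box $Q$ and every $n\ge1$,
\begin{equation}\label{up}
\sharp(Z_n\cap Q)\le(n+1)^C\max\{1,e^{\Lambda n}|Q|\}.
\end{equation}
If $e^{\Lambda n}|Q|\ge(n+1)^C$, then also
\begin{equation}\label{low}
\sharp(Z_n\cap Q)\ge(n+1)^{-C}e^{\Lambda n}|Q| .
\end{equation}
\end{lemma}

\begin{proof}
We first count points of $\Z^d$. By Lemma \ref{norm}, a box of size less than $2^{-d}c$ contains at most one of them. Any box $Q$ is covered by $C\max\{1,|Q|\}$ homothetic boxes of such a size. Hence $\sharp(\Z^d\cap Q)\le C\max\{1,|Q|\}$.

Next let $Q_0$ be a box of size $1$ centred at the origin, and let $\lambda_1\le\dots\le\lambda_d$ be its successive minima with respect to $\Z^d$. Lemma \ref{norm} gives $\lambda_1\ge c^{1/d}$. Minkowski's second theorem \cite[Chapter VIII]{C} gives $\lambda_1\cdots\lambda_d\le C$. So $\lambda_d\le C$, and $CQ_0$ contains $d$ linearly independent integer vectors. Every translate of $dCQ_0$ therefore contains an integer point. It follows that there is $C_1$, depending only on $A$, such that every box of size $C_1$ meets $\Z^d$. A box $Q$ of size at least $C_1$ contains at least $|Q|/C$ disjoint homothetic boxes of size $C_1$. Hence $\sharp(\Z^d\cap Q)\ge|Q|/C$.

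Finally, $\sharp(Z_n\cap Q)=\sharp(\Z^d\cap(M_nQ-y))$. By (\ref{growth}), the set $M_nQ-y$ contains a box of size $(n+1)^{-C}e^{\Lambda n}|Q|$ and is contained in a box of size $(n+1)^{C}e^{\Lambda n}|Q|$. Both estimates follow.
\end{proof}

\section{Proof of Theorem \ref{t2}}

For $0<\rho<+\infty$ put
$$\kappa(\alpha,\rho)=\frac{d\alpha\rho}{\rho-\alpha}\quad\text{if } 0\le\alpha<\rho,\qquad \kappa(\alpha,\rho)=+\infty\quad\text{if }\alpha\ge\rho .$$
Then $\kappa(\alpha,\rho)<\Lambda$ if and only if $\alpha<h\rho/(h+\rho)$.

The function $P(s)-\rho s$ decreases strictly from $\Lambda$ to $-\rho d$ on $[0,d]$. For $0\le\kappa\le\Lambda$, let $s(\rho,\kappa)$ be the root of $P(s)-\rho s=\kappa$. For $\Lambda<\kappa\le+\infty$, put $s(\rho,\kappa)=0$. The function $s(\rho,\kappa)$ is continuous, and it is strictly decreasing in $\kappa\in[0,\Lambda]$. For $0<\rho<+\infty$ our task is to prove
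$$\dimH R(\alpha,\rho)=s\bigl(\rho,\kappa(\alpha,\rho)\bigr).$$

\subsection{The case $\rho=0$}

Each $M_n$ is a non-singular integer matrix, so it preserves Lebesgue measure on $\T^d$. For $\epsilon>0$, the set $\{\Delta_n<e^{-\epsilon n}\}$ thus has measure at most $Ce^{-d\epsilon n}$. By the Borel--Cantelli lemma, $r(x)=0$ almost everywhere. By (\ref{order}), $R(0,0)$ has full measure and $R(\alpha,0)$ is countable for $\alpha>0$.

\subsection{The upper bound of $\dimH R(\alpha,\rho)$}

\begin{proposition}\label{upper}
{\rm(1)} If $\rho_1>0$, then $\dimH\{x:r(x)>\rho_1\}\le s(\rho_1,0)$.

{\rm(2)} If $0<a<\rho_1<\rho_2<+\infty$, then
$$\dimH\{x:\ \hat r(x)>a,\ \rho_1<r(x)<\rho_2\}\le s\bigl(\rho_1,\kappa(a,\rho_2)\bigr).$$
\end{proposition}

\begin{proof}
We begin with (2), and write $\kappa=\kappa(a,\rho_2)$. Let $x\in[0,1]^d\setminus Z$ belong to the set in question. Choose a rational $\epsilon>0$ with $\hat r(x)>a(1+2\epsilon)$. For a large integer $m$, apply the definition of $\hat r$ with $N=\lfloor m/(1+\epsilon)\rfloor$. We get $m'\le m/(1+\epsilon)$ with
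$$\Delta_{m'}(x)<e^{-a(1+2\epsilon)N}\le(m+1)^{-C}e^{-am}.$$
Since $x\notin Z$, the time $m'$ tends to infinity with $m$. Since $r(x)<\rho_2$, we then have $\Delta_{m'}(x)\ge e^{-\rho_2m'}$, and so $\rho_2m'\ge am$. In view of (\ref{in}), there is an integer $m_*$ such that $x$ has the following property:
\begin{equation}\label{step}
\begin{gathered}
\text{for every $m>m_*$ there are $m'$ and $p'\in Z_{m'}$ with}\\
\frac{am}{\rho_2}\le m'\le\frac m{1+\epsilon}\quad\text{and}\quad x\in Q(p';m',am).
\end{gathered}
\end{equation}
Fix $\epsilon$ and $m_*$, and let $F$ be the set of $x\in[0,1]^d$ that satisfy (\ref{step}) and $r(x)>\rho_1$. By countable stability it suffices to bound $\dimH F$.

Let $G_n$ be the set of $p\in Z_n$ for which $Q(p;n,\rho_1n)$ meets $F$. We claim that
\begin{equation}\label{Gn}
\sharp G_n\le\exp\bigl((\Lambda-\min\{\kappa,\Lambda\})n+O(\log^2n)\bigr).
\end{equation}
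Take $n>m_*$, $p\in G_n$ and $x\in F\cap Q(p;n,\rho_1n)$. Start from $m_0=n$ and $p_0=p$, and apply (\ref{step}) repeatedly. This gives times $m_0>m_1>\dots>m_J$ and points $p_j\in Z_{m_j}$, where $m_J\le m_*$, $J=O(\log n)$ and
$$x\in Q(p_{j+1};m_{j+1},am_j)\qquad(0\le j<J).$$
There are $\exp(O(\log^2n))$ possible sequences of times. There are $O(1)$ possibilities for $p_J$, because it lies in a bounded set and $m_J\le m_*$.

Fix the times and the point $p_{j+1}$. We have $x\in Q(p_j;m_j,am_j)$, because $\rho_1>a$ when $j=0$ and $m_{j-1}>m_j$ when $j\ge1$. All $\ell_i$ are non-negative, so the radii of this box are at most those of $Q(p_{j+1};m_{j+1},am_j)$. Hence $p_j\in2Q(p_{j+1};m_{j+1},am_j)$. By (\ref{up}), the number of possibilities for $p_j$ is at most
$$(n+1)^C\max\bigl\{1,\ e^{\Lambda(m_j-m_{j+1})-dam_j}\bigr\}.$$
The inequality $m_{j+1}\ge am_j/\rho_2$ is equivalent to $dam_j\ge\kappa(m_j-m_{j+1})$. So the number of possibilities is at most
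$$(n+1)^C\exp\bigl((\Lambda-\min\{\kappa,\Lambda\})(m_j-m_{j+1})\bigr).$$
Multiplying over $j$ proves (\ref{Gn}).

Let $s(\rho_1,\kappa)<s\le d$ and $i_0=\lceil s\rceil$. The box $Q(p;n,\rho_1n)$ can be covered by $C\prod_{i<i_0}e^{(\ell_{i_0}-\ell_i)n}$ balls of radius $e^{-(\ell_{i_0}+\rho_1)n}$. By (\ref{P}), the sum of the $s$-th powers of their radii is at most $Ce^{(P(s)-\Lambda-\rho_1s)n}$. By (\ref{in}), every $x\in F$ lies in $\bigcup_{p\in G_n}Q(p;n,\rho_1n)$ for infinitely many $n$. Therefore, for every large $n_0$, the set $F$ has a cover by balls of radius at most $e^{-\rho_1n_0}$ for which the sum of the $s$-th powers of the radii is at most
$$\sum_{n\ge n_0}\exp\bigl((P(s)-\rho_1s-\min\{\kappa,\Lambda\})n+O(\log^2n)\bigr).$$
The coefficient of $n$ is negative, so this tends to zero as $n_0\to\infty$. Hence $\dimH F\le s$, which proves (2).

For (1), take $F=\{x\in[0,1]^d:r(x)>\rho_1\}$. Then (\ref{Gn}) holds with $\kappa=0$ directly by (\ref{up}), and the same covering applies.
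\end{proof}

Since $s(\rho_1,0)\le\Lambda/\rho_1$, part (1) gives
\begin{equation}\label{infty}
\dimH\{x:r(x)=+\infty\}=0 .
\end{equation}
We also obtain, for $0<\rho<+\infty$ and every $\alpha\in[0,+\infty]$,
\begin{equation}\label{joint}
\dimH\{x:\ \hat r(x)\ge\alpha,\ r(x)=\rho\}\le s\bigl(\rho,\kappa(\alpha,\rho)\bigr).
\end{equation}
Indeed, for $\alpha=0$ use part (1) and let $\rho_1\uparrow\rho$. For $0<\alpha\le\rho$ use part (2) and let $a\uparrow\alpha$, $\rho_1\uparrow\rho$ and $\rho_2\downarrow\rho$, keeping $a<\rho_1$. For $\alpha>\rho$ the set is countable by (\ref{order}).

This proves the upper bound in Theorem \ref{t2}, and with it every case in which the dimension is zero.

\subsection{Construction of a Cantor set}

From now until the end of Section 3, let $0<\rho<+\infty$ and $0\le\alpha<h\rho/(h+\rho)$. Write $\kappa=\kappa(\alpha,\rho)<\Lambda$ and $s_0=s(\rho,\kappa)>0$. Put
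$$n_k=\bigl\lceil(\rho/\alpha)^k\bigr\rceil\quad\text{if }\alpha>0,\qquad n_k=k!\quad\text{if }\alpha=0 .$$
In both cases, as $k\to\infty$,
\begin{equation}\label{nk}
\frac{n_k}{n_{k+1}}\to\frac\alpha\rho<1,\qquad \frac{d\rho\,n_k}{n_{k+1}-n_k}\to\kappa,\qquad \sum_{j\le k+1}\log n_j=o(n_k),
\end{equation}
and $n_{k+1}\le n_k^2$ for large $k$. Define
$$u_{k,i}=(\ell_i+\rho)n_k,\qquad U_k=\sum_{i=1}^du_{k,i}=(\Lambda+d\rho)n_k,\qquad c_k=\Lambda n_{k+1}-U_k .$$
By (\ref{nk}), $c_k/(n_{k+1}-n_k)\to\Lambda-\kappa>0$. So there is $\gamma>0$ such that, for all large $k$,
\begin{equation}\label{gamma}
c_k\ge\gamma n_{k+1},\qquad \rho(n_{k+1}-n_k)\ge\gamma n_{k+1}.
\end{equation}

The \emph{boxes of level $k$} are the boxes $Q(p;n_k,\rho n_k)$ with $p\in Z_{n_k}$. They have radii $e^{-u_{k,i}}$ and size $e^{-U_k}$. The \emph{children} of such a box $Q$ are the boxes of level $k+1$ whose centres lie in $\frac12Q$. Fix $k_0$ so large that (\ref{gamma}) and the following three statements hold for all $k\ge k_0$.
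\begin{itemize}
\item The boxes of level $k$ are disjoint. This follows from (\ref{out}), since the points $M_{n_k}p$ are distinct points of $y+\Z^d$.
\item The children of a box of level $k$ are contained in it. This holds as soon as $u_{k+1,i}-u_{k,i}\ge\log2$.
\item A box of level $k$ has at least $n_{k+1}^{-C}e^{c_k}\ge2$ children. This follows from (\ref{low}) and (\ref{gamma}).
\end{itemize}
Start from one box of level $k_0$. Let $E$ be the intersection, over $k\ge k_0$, of the union of its descendants of level $k$. Let $\mu$ be the probability measure on $E$ that divides the mass of each box equally among its children.

For $x\in E$, (\ref{out}) gives $\Delta_{n_k}(x)\le(n_k+1)^Ce^{-\rho n_k}$ for all $k\ge k_0$. Using the time $n_k$ for every $N\in[n_k,n_{k+1})$, we find
\begin{equation}\label{atleast}
r(x)\ge\rho,\qquad \hat r(x)\ge\alpha\qquad(x\in E).
\end{equation}

Let $B$ be any box, with radii $e^{-v_i}$. Put
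$$g_{k,i}(B)=\text{length of } (-\infty,v_i]\cap[u_{k,i},u_{k+1,i}],\qquad g_k(B)=\sum_{i=1}^dg_{k,i}(B).$$

\begin{lemma}\label{prop}
Let $Q$ be a box of level $k\ge k_0$. The proportion of the children of $Q$ that meet $B$ is at most
$$n_{k+1}^{C}\,e^{-\min\{c_k,\,g_k(B)\}} .$$
\end{lemma}

\begin{proof}
The centre of such a child lies in $Q$. It also lies in the box concentric with $B$ with radii $e^{-v_i}+e^{-u_{k+1,i}}$. Each of these two boxes is a product of balls in the spaces $V_\ell$. Keep the smaller ball in each factor. We obtain a box that contains all these centres, and its $i$-th radius is at most
$$2\exp\bigl(-\max\{u_{k,i},\min\{v_i,u_{k+1,i}\}\}\bigr)=2e^{-u_{k,i}-g_{k,i}(B)} .$$
Its size is at most $2^de^{-U_k-g_k(B)}$. By (\ref{up}), it contains at most $n_{k+1}^C\max\{1,e^{c_k-g_k(B)}\}$ points of $Z_{n_{k+1}}$. Now divide by the number of children of $Q$.
\end{proof}

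\subsection{The lower bound of $\dimH R(\alpha,\rho)$}

\begin{lemma}\label{frost}
Every Borel set of Hausdorff dimension less than $s_0$ has $\mu$-measure zero.
\end{lemma}

\begin{proof}
Fix $0<s<s_0$ and write $w_i=w_i(s)$. By (\ref{P}),
$$c_k-\sum_{i=1}^dw_i(u_{k+1,i}-u_{k,i})=(n_{k+1}-n_k)\left(P(s)-\rho s-\frac{d\rho\,n_k}{n_{k+1}-n_k}\right).$$
Since $P(s)-\rho s>\kappa$, by (\ref{nk}) this is positive for all $k\ge k_1$, for some $k_1\ge k_0$. We also have $0\le g_{k,i}(B)\le u_{k+1,i}-u_{k,i}$ and $0\le w_i\le1$. So for every box $B$,
\begin{equation}\label{key}
\min\{c_k,g_k(B)\}\ge\sum_{i=1}^dw_i\,g_{k,i}(B)\qquad(k\ge k_1).
\end{equation}

Now let $B$ be a ball of radius $e^{-u}$ with $u$ large. Let $K$ be the largest index with $\rho n_K\le u$. Let $\mu_k$ be the total mass of the boxes of level $k$ that meet $B$. Lemma \ref{prop} and (\ref{key}) give
$$\mu_{k+1}\le\mu_k\,n_{k+1}^C\exp\Bigl(-\sum_iw_i\,g_{k,i}(B)\Bigr)\qquad(k\ge k_1).$$
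Since $u_{K+1,i}>u$ for every $i$, we have $\sum_{k=k_1}^Kg_{k,i}(B)\ge u-u_{k_1,i}$. Recall that $\sum_iw_i=s$. By the last part of (\ref{nk}), it follows that
$$\mu(B)\le\mu_{K+1}\le\exp\Bigl(-su+O(1)+C\sum_{k\le K}\log n_{k+1}\Bigr)=e^{-su+o(u)},$$
uniformly in the centre of $B$. By the mass distribution principle, $\mu$ vanishes on every Borel set of dimension less than $s$. Let $s\uparrow s_0$.
\end{proof}

It remains to show that the inequalities in (\ref{atleast}) are equalities almost everywhere.

\begin{lemma}\label{exact}
For $\mu$-almost every $x$ we have $r(x)=\rho$ and $\hat r(x)=\alpha$.
\end{lemma}

\begin{proof}
Fix $\rho'>\rho$ and let $H_n=\bigcup_{p\in Z_n}Q(p;n,\rho'n)$. By (\ref{in}), a point with $r(x)>\rho'$ lies in $H_n$ for infinitely many $n$. We show that $\sum_n\mu(H_n)<\infty$.

Choose $0<\eta<\min\{1,\gamma\}$ so small that $(\ell_i+\rho)/(1-\eta)\le\ell_i+\rho'-\eta$ for all $i$. For large $n$, define $k\ge k_0$ by
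$$(1-\eta)n_k\le n<(1-\eta)n_{k+1}.$$
Then $n_{k+1}\le n^3$. The boxes forming $H_n$ have radii $e^{-v_i}$, where
$$v_i=(\ell_i+\rho')n\ge u_{k,i}+\eta n .$$
Let $Q$ be a box of level $k$. If a box of $H_n$ meets $Q$, its centre lies in $2Q$. By (\ref{up}), there are at most $n^C\max\{1,e^{\Lambda n-U_k}\}$ such boxes $B$. For each of them,
$$g_{k,i}(B)=\min\{v_i,u_{k+1,i}\}-u_{k,i}.$$
By (\ref{gamma}), each of these terms is at least $\eta n$. Moreover $\min\{v_i,u_{k+1,i}\}\ge(\ell_i+\rho)n$. Hence
$$g_k(B)\ge\eta n\qquad\text{and}\qquad g_k(B)\ge(\Lambda+d\rho)n-U_k .$$
Multiply the number of boxes $B$ by the bound of Lemma \ref{prop}. Since $\Lambda n-U_k-c_k=-\Lambda(n_{k+1}-n)$, we get
$$\mu(H_n\cap Q)\le\mu(Q)\,n^C\max\bigl\{e^{-c_k},\ e^{-\eta n},\ e^{-\Lambda(n_{k+1}-n)},\ e^{-d\rho n}\bigr\}.$$
Here $c_k\ge\gamma n$ and $n_{k+1}-n\ge\eta n$. Summing over $Q$ shows that $\mu(H_n)$ decays exponentially in $n$. By the Borel--Cantelli lemma, $r(x)\le\rho'$ almost everywhere. Letting $\rho'\downarrow\rho$ and using (\ref{atleast}), we find $r(x)=\rho$ almost everywhere.

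Now let $\alpha'>\alpha$. By (\ref{joint}), the set $\{x:\hat r(x)\ge\alpha',\ r(x)=\rho\}$ has dimension at most $s(\rho,\kappa(\alpha',\rho))$, which is less than $s_0$. By Lemma \ref{frost}, it has measure zero. Letting $\alpha'\downarrow\alpha$ and using (\ref{atleast}), we find $\hat r(x)=\alpha$ almost everywhere.
\end{proof}

By Lemma \ref{exact}, the measure $\mu$ is carried by the lift of $R(\alpha,\rho)$ to $\R^d$. By Lemma \ref{frost}, $\dimH R(\alpha,\rho)\ge s_0$. This completes the proof of Theorem \ref{t2}, for both problems. \qed

\section{Proof of Theorem \ref{t1}}

For $0\le\alpha\le h$, let $s_*(\alpha)$ denote the solution of (\ref{main}). For $\alpha>0$, the difference of the two sides of (\ref{main}) is strictly decreasing in $s$, non-negative at $s=0$ and negative at $s=d$. So $s_*$ is well defined. It is continuous and decreases from $s_*(0)=d$ to $s_*(h)=0$. The case $\alpha=0$ of the theorem holds because $R(0,0)$ has full measure. Let $0<\alpha\le h$.

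For $0<a<\rho$ and $s>0$, the inequality between the arithmetic and geometric means gives
\begin{equation}\label{amgm}
\rho s+\kappa(a,\rho)=a(d+s)+(\rho-a)s+\frac{da^2}{\rho-a}\ge a\bigl(\sqrt d+\sqrt s\,\bigr)^2 ,
\end{equation}
with equality exactly when $\rho=a(1+\sqrt{d/s})$.

\medskip\noindent\emph{Upper bound.} Fix $0<a<\alpha$ and $\epsilon>0$. Cover $[\alpha,+\infty)$ by countably many intervals $(\rho_1,\rho_2)$ with $a<\rho_1<\rho_2\le(1+\epsilon)\rho_1$. By (\ref{order}) and (\ref{infty}), the set $\{\hat r\ge\alpha\}$ is covered, up to a set of dimension zero, by the corresponding sets of Proposition \ref{upper}(2). Consider one of these intervals and put $s=s(\rho_1,\kappa(a,\rho_2))$. If $s>0$, then by (\ref{amgm}),
$$P(s)=\rho_1s+\kappa(a,\rho_2)\ge\frac{\rho_2s+\kappa(a,\rho_2)}{1+\epsilon}\ge\frac a{1+\epsilon}\bigl(\sqrt d+\sqrt s\,\bigr)^2 .$$
So in all cases $s\le s_*(a/(1+\epsilon))$. Letting $a\uparrow\alpha$ and $\epsilon\downarrow0$, we obtain $\dimH\{\hat r\ge\alpha\}\le s_*(\alpha)$.

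\medskip\noindent\emph{Lower bound.} We may assume $\alpha<h$, so that $s=s_*(\alpha)>0$. Take $\rho=\alpha(1+\sqrt{d/s})$. Equality in (\ref{amgm}) gives $P(s)=\rho s+\kappa(\alpha,\rho)$. In particular $\kappa(\alpha,\rho)<\Lambda$. By Theorem \ref{t2},
$$\dimH\{\hat r=\alpha\}\ge\dimH R(\alpha,\rho)=s_*(\alpha).$$
This proves the dimension formula for both problems, and so completes the proof of Theorem \ref{t3}.

\medskip\noindent\emph{Exponents above $h$.} We now consider recurrence only. Suppose that $x$ is not periodic and that $\hat r(x)>a>h$. Then $\Delta_n(x)>0$ for all $n$, and $\inf_n\Delta_n(x)=0$. Let $m_1=1$, and let $m_{k+1}$ be the least $n$ with $\Delta_n(x)<\Delta_{m_k}(x)$. Thus $\Delta_{m_k}(x)$ is the least of the numbers $\Delta_n(x)$ with $n<m_{k+1}$. Apply the definition of $\hat r$ with $N=m_{k+1}-1$, and then (\ref{in}). For all large $k$ we find $p_k\in Z_{m_k}$ with
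$$x\in Q(p_k;m_k,am_{k+1}).$$
The radii of these boxes decrease to zero. So $p_k\to x$ and $p_{k+1}-p_k\in2Q(0;m_k,am_{k+1})$.

The matrices $M_{m_k}$ and $M_{m_{k+1}}$ commute, so $M_{m_k}M_{m_{k+1}}(p_{k+1}-p_k)$ is an integer vector. By (\ref{growth}), it lies in a box centred at the origin of size at most
$$(m_{k+1}+1)^Ce^{(\Lambda-da)m_{k+1}} .$$
This tends to zero because $da>\Lambda$. By Lemma \ref{norm}, $p_{k+1}=p_k$ for all large $k$. Hence $x=p_k\in Z_{m_k}$ is periodic, a contradiction. \qed

\section{Proof of Theorem \ref{t4}}

An invariant subtorus or a quotient torus becomes a standard torus after a choice of lattice basis. This changes distances by a bounded factor, so Theorem \ref{t1} applies to such tori. A continuous homomorphism that commutes with the dynamics is Lipschitz, so it does not decrease $\hat r$. Periodic points are torsion points, because $\det(A^n-I)\ne0$.

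(1) We use induction on $d$. If the characteristic polynomial is irreducible, the claim is part of Theorem \ref{t1}. Otherwise, let $Y$ be a maximal proper invariant subtorus. Then $Y\ne0$, and the characteristic polynomial on $\T^d/Y$ is irreducible.

Let $\hat r(x)>h^*$. By Theorem \ref{t1}, the image of $x$ in $\T^d/Y$ is periodic. So $kx\in Y$ for some integer $k\ge1$. Since $\hat r(kx)\ge\hat r(x)>h^*$, the induction hypothesis shows that $kx$ is periodic. Hence $x$ is a torsion point, and $\|T^nx-x\|$ takes only finitely many values. As $\hat r(x)>0$, one of these values is zero. Thus $x$ is periodic.

(2) Let $\chi$ be the minimal polynomial of an eigenvalue of height $h^*$. The kernel of $\chi(A)$ is a non-zero rational invariant subspace. It defines an invariant subtorus on which the characteristic polynomial is a power of $\chi$. On this subtorus $A$ is balanced, with $h=h^*$. Now apply Theorem \ref{t1}.

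(3) Let $\hat r(x)\ge\alpha$. By part (1), the image of $x$ in $\T^d/Y$ is periodic. So there is an integer $k\ge1$ such that $kx$ belongs to $\{z\in Y:\hat r(z)\ge\alpha\}$. Multiplication by $k$ is a local similarity, so taking preimages under it preserves Hausdorff dimension. A countable union over $k$ gives the upper bound. The lower bound holds by inclusion. \qed

\end{document}
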